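\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\L}{\mathcal L}
\newcommand{\I}{\mathcal I}
\newcommand{\Cc}{\mathcal C}
\newcommand{\IC}{\mathbb C}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title[Entropy Decay via Resolvents]{Relative Entropy Decay for Quantum Markov Semigroups via Resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
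We give a short proof of Wirth's theorem that the modified logarithmic Sobolev inequality characterizes exponential relative entropy decay for quantum Markov semigroups on general von Neumann algebras. The proof rests on convexity and Sakai's Radon--Nikodym theorem, and it needs neither the deBruijn identity nor a reduction to finite algebras. It also characterizes the inequality by entropy contraction of the resolvent.
\end{abstract}

\maketitle

\section*{Introduction}

A state that evolves under a quantum Markov semigroup can only lose relative entropy with respect to an invariant state. To estimate how fast the system approaches equilibrium, one would like to know when this loss is exponential in time. The usual criterion is the modified logarithmic Sobolev inequality, which bounds the relative entropy by a multiple of the entropy production.

For finite Markov chains \cite{BT06} and for semigroups on matrix algebras \cite{KT13}, this criterion is easily seen to be necessary and sufficient. One differentiates the relative entropy along a trajectory, recognizes the derivative as the negative entropy production (the deBruijn identity), and applies Gr\"onwall's lemma.

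Wirth \cite[Theorem 2.7]{Wir25} proved the equivalence for every quantum Markov semigroup with a faithful normal invariant state on an arbitrary von Neumann algebra. His proof, the only earlier one in this generality that we know of, has two substantial parts. The first is the deBruijn identity for states that are comparable to an invariant state. It is established for finite von Neumann algebras by means of an integral formula for the logarithm and then transferred to general algebras by Haagerup reduction. The second is the passage from comparable states to all states. It relies on a continuity theorem of Faulkner, Hollands, Swingle and Wang \cite[Lemma 5, Theorem 5]{FHSW22} for vectors filtered by functions of a relative modular operator.

In this article, we prove the same theorem (Theorem \ref{thm:main}) without either of these parts. In place of the first, we use only that the relative entropy lies above its tangents. Applied to the resolvent equation $\omega=\psi+s\L_\ast(\psi)$, this turns the modified logarithmic Sobolev inequality into a contraction estimate for the resolvent, and the exponential formula carries the estimate over to the semigroup. Applied to a trajectory, it gives the converse. The entropy is never differentiated.

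In place of the second part, we prove an elementary approximation lemma (Lemma \ref{lem:approx}). Any state $\psi$ is dominated by a multiple of the mixture $(1-\frac1n)\sigma+\frac1n\psi$. Sakai's Radon--Nikodym theorem provides a channel that sends this mixture to $\sigma$. The image of $\psi$ is then dominated by a multiple of $\sigma$, and the data processing inequality controls both its entropy and its distance from $\psi$.

Both devices have precedents. Testing a lower semicontinuous Lyapunov function on resolvents is a classical method in the theory of nonlinear semigroups \cite{Bre73,Paz81}. Conjugating a state by a contraction to make it dominated is the idea of the Datta--Renner smoothing lemma \cite{DR09}; see \cite{RLD25} for a sharpened form and \cite{LQZ26} for semifinite algebras. Mixing the first argument of the relative entropy into the second is a familiar regularization, used recently in \cite{Lon26}. The observation made here is that the conjugation extends to a channel that undoes the mixing exactly, so that no separate entropy estimate is needed.

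Apart from standard semigroup theory, the proof uses the basic properties of the relative entropy, Petz's chain rule, Sakai's theorem, and Araki's relative Hamiltonian, which is needed already to define the entropy production. Each is stated before it is used, and no result of \cite{Wir25} or \cite{FHSW22} is assumed. The appendix, which the main proof does not need, recovers the deBruijn identity from the same tangent inequality.

\section{Tangents and approximation of the relative entropy}

This section contains the two facts about the relative entropy on which the proof is based. Neither involves a semigroup.

Let $M$ be a von Neumann algebra and $M_\ast^+$ the positive cone of its predual. Convergence in $M_\ast$ always refers to the norm. For $\psi,\sigma\in M_\ast^+$, Araki's \emph{relative entropy} is
\begin{equation*}
D(\psi\Vert\sigma)=-\langle\xi_\psi,(\log\Delta_{\sigma,\psi})\xi_\psi\rangle
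\end{equation*}
if the support of $\psi$ lies under that of $\sigma$, and $\infty$ otherwise. Here $\xi_\psi$ represents $\psi$ in the standard form and $\Delta_{\sigma,\psi}$ is the relative modular operator. We do not work with this formula, but with the following properties \cite[Proposition 2.3, Theorem 4.1, Corollary 4.2]{Hia18}.
\begin{itemize}
\item $D$ is jointly convex, jointly positively homogeneous and jointly lower semicontinuous.
\item $D(\psi\Vert\psi)=0$, and $D(\psi\Vert\sigma)\geq0$ whenever $\psi(1)=\sigma(1)$.
\item (Data processing) $D(\psi\circ\Phi\Vert\sigma\circ\Phi)\leq D(\psi\Vert\sigma)$ for every normal unital completely positive map $\Phi$ from a von Neumann algebra to $M$.
\end{itemize}

For $\alpha\geq1$, write $B_\alpha(\sigma)$ for the set of $\psi\in M_\ast^+$ with $\alpha^{-1}\sigma\leq\psi\leq\alpha\sigma$, and $B(\sigma)$ for the union of these sets. Thus $\psi\in B(\sigma)$ if and only if $\sigma\in B(\psi)$. If $\sigma$ is faithful and $\psi\in B_\alpha(\sigma)$, then there is a self-adjoint element $h(\psi,\sigma)\in M$ of norm at most $\log\alpha$, the \emph{relative Hamiltonian}, such that
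\begin{equation}\label{eq:hamiltonian}
D(\omega\Vert\sigma)=D(\omega\Vert\psi)+\omega(h(\psi,\sigma)),\qquad\omega\in M_\ast^+.
\end{equation}
This is due to Araki \cite{Ara73,Ara77}; see also \cite[Theorem B.1]{Hia18}. In terms of Haagerup densities, $h(\psi,\sigma)$ is the operator $\log h_\psi-\log h_\sigma$ used in \cite{Wir25}.

\begin{lemma}[Tangent inequality]\label{lem:tangent}
Let $\sigma\in M_\ast^+$ be faithful and $\psi\in B(\sigma)$. Then $D(\psi\Vert\sigma)$ is finite, and every $\omega\in M_\ast^+$ with $\omega(1)=\psi(1)$ satisfies
\begin{equation*}
D(\omega\Vert\sigma)\geq D(\psi\Vert\sigma)+(\omega-\psi)(h(\psi,\sigma)).
\end{equation*}
\end{lemma}
\begin{proof}
Taking $\omega=\psi$ in \eqref{eq:hamiltonian} gives $D(\psi\Vert\sigma)=\psi(h(\psi,\sigma))$. Subtract this from \eqref{eq:hamiltonian} and use $D(\omega\Vert\psi)\geq0$.
\end{proof}

For the next lemma, recall Sakai's Radon--Nikodym theorem (\cite{Sak65}, \cite[Theorem 7.3.6]{KR86}): If $\omega_0,\omega\in M_\ast^+$ and $\omega_0\leq\omega$, then there exists $a\in M$ with $0\leq a\leq1$ such that $\omega_0(x)=\omega(axa)$ for all $x\in M$. No faithfulness is required.

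\begin{lemma}\label{lem:approx}
Let $\psi$ and $\sigma$ be normal states with $D(\psi\Vert\sigma)<\infty$. There are normal states $\psi_n$, $n\geq2$, such that
\begin{equation*}
\psi_n\leq n\sigma,\qquad D(\psi_n\Vert\sigma)\leq D(\psi\Vert\sigma),\qquad\psi_n\to\psi.
\end{equation*}
\end{lemma}
\begin{proof}
Fix $n\geq2$ and let $\sigma_n=(1-\frac1n)\sigma+\frac1n\psi$. Then $\psi\leq n\sigma_n$, and by convexity $D(\psi\Vert\sigma_n)\leq D(\psi\Vert\sigma)$. Sakai's theorem gives $a\in M$ with $0\leq a\leq1$ and
\begin{equation*}
\sigma_n(axa)=(1-\tfrac1n)\sigma(x),\qquad x\in M.
\end{equation*}
In particular, $b=1-a^2$ satisfies $\sigma_n(b)=\frac1n$. Hence the normal unital completely positive map
\begin{equation*}
\Phi\colon M\to M,\quad\Phi(x)=axa+\sigma(x)b
\end{equation*}
satisfies $\sigma_n\circ\Phi=\sigma$. Put $\psi_n=\psi\circ\Phi$. Then $\psi_n\leq n\sigma_n\circ\Phi=n\sigma$, and data processing yields $D(\psi_n\Vert\sigma)\leq D(\psi\Vert\sigma_n)\leq D(\psi\Vert\sigma)$.

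It remains to estimate $\norm{\psi-\psi_n}$. Let $p=\psi(b)\in[0,1]$. Since
\begin{equation*}
x-\Phi(x)=(1-a)x+ax(1-a)-\sigma(x)b
\end{equation*}
and $(1-a)^2\leq b$, the Cauchy--Schwarz inequality gives $\norm{\psi-\psi_n}\leq2\sqrt p+p$. Data processing for the map $\IC^2\to M$, $(z,w)\mapsto zb+w(1-b)$ shows that
\begin{equation*}
D(\psi\Vert\sigma)\geq D(\psi\Vert\sigma_n)\geq p\log\frac{p}{1/n}+(1-p)\log\frac{1-p}{1-1/n}\geq p\log n-\log2.
\end{equation*}
Thus $p\leq(D(\psi\Vert\sigma)+\log2)/\log n$, which tends to $0$ as $n\to\infty$.
\end{proof}

\section{Resolvents and main result}

In this section, we apply the two lemmas to the resolvent of a quantum Markov semigroup and deduce the main theorem.

Let $(P_t)$ be a \emph{quantum Markov semigroup} on $M$, that is, a pointwise weak$^\ast$ continuous semigroup of normal unital completely positive maps. The maps $P_{t\ast}(\psi)=\psi\circ P_t$ form a strongly continuous contraction semigroup on $M_\ast$. Its generator is $\L_\ast(\psi)=\lim_{t\searrow0}t^{-1}(\psi-P_{t\ast}(\psi))$, defined wherever the limit exists. For $s>0$, the resolvent
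\begin{equation*}
R_s=(1+s\L_\ast)^{-1}=\int_0^\infty e^{-r}P_{(sr)\ast}\,dr
\end{equation*}
is a positive contraction on $M_\ast$ with range $\dom(\L_\ast)$. The semigroup is recovered from it by the exponential formula \cite[Chapter 1, Theorem 8.3]{Paz83}
\begin{equation}\label{eq:euler}
P_{t\ast}(\psi)=\lim_{n\to\infty}(R_{t/n})^n(\psi),\qquad\psi\in M_\ast,\ t>0.
\end{equation}

Assume from now on that $(P_t)$ has a faithful normal invariant state $\phi$. The means $\frac1t\int_0^tP_s\,ds$ then converge pointwise to the $\phi$-preserving faithful normal conditional expectation $E$ onto the fixed-point algebra $N$ of $(P_t)$ \cite[Theorem A]{Wat79}. Its predual $E_\ast(\psi)=\psi\circ E$ satisfies
\begin{equation}\label{eq:invariance}
E_\ast P_{t\ast}=P_{t\ast}E_\ast=E_\ast\quad\text{and hence}\quad E_\ast R_s=R_sE_\ast=E_\ast.
\end{equation}
We abbreviate
\begin{equation*}
H(\psi)=D(\psi\Vert E_\ast(\psi)),\qquad
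\Cc=\{\psi\in M_\ast^+\mid E_\ast(\psi)\text{ is faithful and lies in }B(\psi)\}.
\end{equation*}
The functional $H\colon M_\ast^+\to[0,\infty]$ is positively homogeneous and lower semicontinuous. If $\omega$ and $\nu$ are faithful normal states and $E_\ast(\nu)=\nu$, then Petz's chain rule (\cite[Theorem 2]{Pet91}, \cite[Theorem 5.15]{OP93}) gives
\begin{equation}\label{eq:chain}
D(\omega\Vert\nu)=D(\omega\Vert E_\ast(\omega))+D(\omega|_N\Vert\nu|_N)\geq H(\omega).
\end{equation}

\begin{lemma}\label{lem:core}
If $\psi\in M_\ast^+$ and $H(\psi)<\infty$, then there is a sequence $(\omega_n)$ in $\Cc$ such that $\omega_n\to\psi$ and $H(\omega_n)\leq H(\psi)$ for all $n$.
\end{lemma}
\begin{proof}
If $\psi=0$, take $\omega_n=\phi/n$. Otherwise we may assume by homogeneity that $\psi$ is a state. Let $\sigma=E_\ast(\psi)$ and choose $\psi_n$ as in Lemma \ref{lem:approx}. The state $\chi=\frac12(\sigma+\phi)$ is faithful and fixed by $E_\ast$. Define
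\begin{equation*}
\omega_n=(1-\tfrac1n)\psi_n+\tfrac1n\chi,\qquad\nu_n=(1-\tfrac1n)\sigma+\tfrac1n\chi.
\end{equation*}
Then $\omega_n\to\psi$ and $\frac1n\chi\leq\omega_n\leq2n\chi$. Applying $E_\ast$, we see that $E_\ast(\omega_n)$ obeys the same bounds, so that $\omega_n\in\Cc$. Since $\nu_n$ is faithful and fixed by $E_\ast$, it follows from \eqref{eq:chain} and joint convexity that
\begin{equation*}
H(\omega_n)\leq D(\omega_n\Vert\nu_n)\leq D(\psi_n\Vert\sigma)\leq D(\psi\Vert\sigma)=H(\psi).\qedhere
\end{equation*}
\end{proof}

For a faithful invariant $\sigma\in M_\ast^+$ and $\psi\in B(\sigma)\cap\dom(\L_\ast)$, the \emph{entropy production} \cite{Spo78,Wir25} is
\begin{equation*}
\I_\L(\psi\Vert\sigma)=\L_\ast(\psi)(h(\psi,\sigma)).
\end{equation*}
In the following theorem, (i) is the modified logarithmic Sobolev inequality. The equivalence of (i)--(iii) is the statement of \cite[Theorem 2.7]{Wir25}, and (iv) is the additional condition through which our proof passes.

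\begin{theorem}\label{thm:main}
Let $(P_t)$ be a quantum Markov semigroup with a faithful normal invariant state on a von Neumann algebra $M$, and let $E$ and $\Cc$ be as above. For every $\beta>0$, the following are equivalent:
\begin{itemize}
\item[(i)] $\beta D(\psi\Vert E_\ast(\psi))\leq\I_\L(\psi\Vert E_\ast(\psi))$ for all $\psi\in\Cc\cap\dom(\L_\ast)$,
\item[(ii)] $D(P_{t\ast}(\psi)\Vert E_\ast(\psi))\leq e^{-\beta t}D(\psi\Vert E_\ast(\psi))$ for all $\psi\in\Cc\cap\dom(\L_\ast)$, $t\geq0$,
\item[(iii)] $D(P_{t\ast}(\psi)\Vert E_\ast(\psi))\leq e^{-\beta t}D(\psi\Vert E_\ast(\psi))$ for all $\psi\in M_\ast^+$, $t\geq0$,
\item[(iv)] $D(R_s(\psi)\Vert E_\ast(\psi))\leq(1+\beta s)^{-1}D(\psi\Vert E_\ast(\psi))$ for all $\psi\in M_\ast^+$, $s>0$.
\end{itemize}
\end{theorem}
\begin{proof}
By \eqref{eq:invariance}, the left side in (ii) and (iii) is $H(P_{t\ast}(\psi))$, and the left side in (iv) is $H(R_s(\psi))$.

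(i)$\implies$(iv): First let $\omega\in\Cc$, and put $\sigma=E_\ast(\omega)$ and $\psi=R_s(\omega)$. By \eqref{eq:invariance} we have $E_\ast(\psi)=\sigma$, and in particular $\psi(1)=\omega(1)$. As $R_s$ is positive and fixes $\sigma$, it maps $B(\sigma)$ into itself. Thus $\psi\in\Cc\cap\dom(\L_\ast)$. Since $\omega-\psi=s\L_\ast(\psi)$, Lemma \ref{lem:tangent} and (i) give
\begin{equation*}
H(\omega)\geq H(\psi)+s\,\I_\L(\psi\Vert\sigma)\geq(1+\beta s)H(R_s(\omega)).
\end{equation*}
Now let $\psi\in M_\ast^+$ be arbitrary. If $H(\psi)=\infty$, there is nothing to prove. Otherwise, take $(\omega_n)$ from Lemma \ref{lem:core}. By lower semicontinuity,
\begin{equation*}
H(R_s(\psi))\leq\liminf_{n\to\infty}H(R_s(\omega_n))\leq(1+\beta s)^{-1}H(\psi).
\end{equation*}

(iv)$\implies$(iii): For $t>0$, iterate (iv) and use \eqref{eq:euler} and lower semicontinuity to obtain
\begin{equation*}
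H(P_{t\ast}(\psi))\leq\liminf_{n\to\infty}H((R_{t/n})^n(\psi))\leq\lim_{n\to\infty}\Bigl(1+\frac{\beta t}{n}\Bigr)^{-n}H(\psi)=e^{-\beta t}H(\psi).
\end{equation*}

(iii)$\implies$(ii) is trivial.

(ii)$\implies$(i): Let $\psi\in\Cc\cap\dom(\L_\ast)$ and $\sigma=E_\ast(\psi)$. By (ii) and Lemma \ref{lem:tangent} with $\omega=P_{t\ast}(\psi)$,
\begin{equation*}
(1-e^{-\beta t})H(\psi)\leq H(\psi)-H(P_{t\ast}(\psi))\leq(\psi-P_{t\ast}(\psi))(h(\psi,\sigma)).
\end{equation*}
Dividing by $t$ and letting $t\searrow0$, we get $\beta H(\psi)\leq\I_\L(\psi\Vert\sigma)$.
\end{proof}

\begin{remark}
The last step involves no continuity of the entropy, because the fixed element $h(\psi,\sigma)\in M$ is paired with a difference quotient that converges in norm. For the opposite direction, the tangent has to be taken at the later of the two states. Along a trajectory, this would require control of the relative Hamiltonian as a function of time. For the resolvent, the generator is already evaluated at the later state, and no such control is needed.
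\end{remark}

\appendix

\section{The deBruijn identity}

Although Theorem \ref{thm:main} does not depend on it, the deBruijn identity \cite[Proposition 2.5, Theorem 2.6]{Wir25} is useful in its own right. We show that it also follows from Lemma \ref{lem:tangent}, directly in an arbitrary von Neumann algebra. As in \cite{Wir25}, the relative Hamiltonian is shown to be weak$^\ast$ continuous by testing \eqref{eq:hamiltonian} on $B(\sigma)$.

\begin{proposition}
Let $\sigma\in M_\ast^+$ be faithful and $\alpha\geq1$, and let $(\psi_t)_{t\geq0}$ be a norm differentiable curve in $B_\alpha(\sigma)$ along which $\psi_t(1)$ is constant. Then $f(t)=D(\psi_t\Vert\sigma)$ is differentiable and $f'(t)=\dot\psi_t(h(\psi_t,\sigma))$.

In particular, if $\sigma$ is invariant under a quantum Markov semigroup $(P_t)$ and $\psi\in B(\sigma)\cap\dom(\L_\ast)$, then
\begin{equation*}
\frac{d}{dt}D(P_{t\ast}(\psi)\Vert\sigma)=-\I_\L(P_{t\ast}(\psi)\Vert\sigma).
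\end{equation*}
\end{proposition}
\begin{proof}
Fix $s\geq0$ and let $k_t=h(\psi_t,\sigma)-h(\psi_s,\sigma)$, so that $\norm{k_t}\leq2\log\alpha$. Lemma \ref{lem:tangent}, applied at $\psi_s$ and at $\psi_t$, gives
\begin{equation*}
0\leq f(t)-f(s)-(\psi_t-\psi_s)(h(\psi_s,\sigma))\leq(\psi_t-\psi_s)(k_t).
\end{equation*}
The right side equals $(t-s)\dot\psi_s(k_t)+o(\abs{t-s})$. By weak$^\ast$ compactness, it therefore suffices to show that every weak$^\ast$ cluster point $k$ of $k_t$ as $t\to s$ is zero.

For $\omega\in B(\sigma)$, identity \eqref{eq:hamiltonian} yields
\begin{equation*}
\omega(k_t)=D(\omega\Vert\psi_s)-D(\omega\Vert\psi_t),
\end{equation*}
where all terms are finite. Lower semicontinuity implies $\omega(k)\leq0$. Let $\xi$ be the cyclic and separating vector in the GNS representation of $\sigma$. For $y\in M'$ and $\epsilon>0$, the functional $\langle y\xi,\,\cdot\,y\xi\rangle+\epsilon\sigma$ belongs to $B(\sigma)$. Since $M'\xi$ is dense, we conclude that $k\leq0$. On the other hand, $\psi_t(k_t)=D(\psi_t\Vert\psi_s)\geq0$ and $\psi_t\to\psi_s$, so that $\psi_s(k)\geq0$. As $\psi_s$ is faithful, $k=0$.

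For the last assertion, take $\psi_t=P_{t\ast}(\psi)$. This curve has constant mass and derivative $-\L_\ast(\psi_t)$, and each $P_{t\ast}$ maps $B_\alpha(\sigma)$ into itself.
\end{proof}

\end{document}
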